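\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\br}{\bar r}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Universality of the normal reduction number of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, rational homology spheres, normal reduction number, singular curves, Mn\"ev universality}
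\subjclass[2020]{Primary 32S25, 32S50; Secondary 13B22, 14H20}

\begin{abstract}
Nagy, N\'emethi and Okuma asked which normal reduction numbers occur among the ideals of a normal surface singularity, and what the optimal upper bound for them is in terms of the link.

We prove that the second problem is universal in the sense of Mn\"ev. For every system of polynomial equations over $\Q$ we construct a rational homology sphere link whose optimal bound decides whether the system has a complex solution. If it has one, the extremal analytic structures map onto the solution set. For graphs with cycles, even an approximation of the optimal bound within an additive constant decides solvability.

For the first problem, we show that the values form an interval when all exceptional curves are rational, and we characterize the sets of values that occur in general.
\end{abstract}

\maketitle

\section{Introduction}

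Throughout, $(X,o)$ is a normal complex surface germ and $\m$ is the maximal ideal of $\cO_{X,o}$. We study how the normal reduction number varies, first with the ideal and then with the analytic structure on a fixed link.

\subsection{The invariants and the questions}
Let $I$ be an integrally closed $\m$--primary ideal with minimal reduction $Q$. Its \emph{normal reduction number} $\br(I)$ is the least $r\ge1$ such that $\overline{I^{n+1}}=Q\,\overline{I^n}$ for all $n\ge r$. Let $\cR(X,o)$ be the set of all these numbers, and put $\br(X,o)=\max\cR(X,o)$. For a connected negative definite graph $\Gamma$ set
$$\br(\Gamma)=\sup\{\,\br(X,o)\ :\ (X,o)\text{ has a good resolution with dual graph }\Gamma\,\}.$$
This depends only on the link, and it is the optimal topological upper bound for $\br(X,o)$.

Nagy, N\'emethi and Okuma \cite[\S1.1]{NNO} pose three problems. In our notation they are: (i) describe $\cR(X,o)$ and $\br(X,o)$; (ii) bound $\br(\Gamma)$; (iii) determine $\br(\Gamma)$.

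\subsection{Earlier results}
Rational germs are characterized by $\br(X,o)=1$, and elliptic germs have $\br(X,o)=2$; see \cite{O17,O19}. Problem (ii) was solved in \cite{NNO} for rational homology sphere links by the inequality $\br(X,o)\le p_a+1$, where $p_a$ is the arithmetic genus. Okuma, Watanabe and Yoshida \cite{OWY25} prove this inequality for all links, sharpen it for almost cone singularities, and show that the graph does not determine $\br(X,o)$.

For cone--like germs, the same authors related $\br(X,o)$ to pencils on the exceptional curve \cite{OWY19}. In particular they treated homogeneous hypersurfaces and cones over hyperelliptic curves. This is the closest predecessor of our constructions. Theorems on the absence of gaps are known for $h^1$ of ideals \cite[Theorem A]{NNO}, and for $h^1$ of line bundles and the geometric genus $p_g$ \cite{N19}.

\subsection{The new results}
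We begin with the values in problem (i).

\medskip\noindent{\bf Theorem A.} {\it
(1) If all exceptional curves of a good resolution are rational, then
$$\cR(X,o)=\{1,2,\ldots,\br(X,o)\}.$$
In general $\cR(X,o)$ contains every integer $r$ with $g+1\le r\le\br(X,o)$, where $g$ is the largest genus of an exceptional curve.

(2) A finite set of positive integers equals $\cR(X,o)$ for some $(X,o)$ if and only if it contains $1$ and is stable under the maps $r\mapsto1+\lceil(r-1)/k\rceil$, $k\ge1$.}

\medskip
The main result concerns problem (iii).

\medskip\noindent{\bf Theorem B.} {\it
Let $V$ be the set of complex solutions of a finite system of polynomial equations with integer coefficients. From the equations one can explicitly construct an integer $R$, a resolution graph $\Gamma$ with rational homology sphere link, and a vertex $v$ of $\Gamma$, with the following properties.

(1) $\br(\Gamma)=R$ if $V\ne\emptyset$, and $\br(\Gamma)=R-1$ if $V=\emptyset$.

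(2) Consider the cross ratios of the points at which $E_v$ meets the other exceptional curves. There is a tuple $\Psi$ of rational functions over $\Q$ in these cross ratios which is defined for every germ with graph $\Gamma$ and $\br(X,o)=R$, and which maps the set of these germs onto $V$.

(3) All germs with graph $\Gamma$ have the same geometric genus.}

\medskip
Hence any answer to (iii), even for rational homology spheres, contains a solvability criterion for arbitrary polynomial systems. The extremal germs are just as complicated. For example, given an algebraic number $\xi$, there is a link such that the cross ratios of \emph{every} extremal germ generate a field containing a conjugate of $\xi$.

For general links, allowing a bounded error does not help.

\medskip\noindent{\bf Theorem C.} {\it
Let $V$ be as above and let $k\ge0$. In time polynomial in $k$ and in the length of the system, one can construct an integer $R$ and a resolution graph $\Gamma$ with all genera zero such that
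$$\br(\Gamma)=R\ \text{ if }V\neq\emptyset,\qquad \br(\Gamma)<R-k\ \text{ if }V=\emptyset.$$
In particular, it is NP--hard to compute $\br(\Gamma)$ within any fixed additive error.}

\medskip
We do not give a closed formula for $\br(\Gamma)$; Theorems B and C describe what any such formula must encode. The graphs in Theorem C have cycles, and we do not know whether trees suffice there.

\subsection{}
Section \ref{s:values} shows that every base point free line bundle on an exceptional cycle has the same cohomology as an ideal, and deduces Theorem A. Section \ref{s:curves} uses this to translate $\br(X,o)$, for suitable graphs, into a question on geometric progressions $\rho,t\rho,\ldots,t^n\rho$ of regular differentials on a singular curve. We then design curves on which a progression of maximal length forces a linear relation between products of linear forms with prescribed exponents. Section \ref{s:equations} proves that such relations encode all polynomial systems. Sections \ref{s:tree} and \ref{s:cycles} prove Theorems B and C.

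The encoding starts from von Staudt's constructions, as do the universality theorems of Mn\"ev and Vakil \cite{Mn,Va}. We also use the Wronskian inequality of Brownawell--Masser and Voloch \cite{BM,Vo}, and a theorem of Gendron and Tahar on residues \cite{GT}.

\section{Preliminaries}

\subsection{The resolution}
Let $\tX\to X$ be a good resolution of a small Stein representative, with exceptional curve $E=\bigcup_vE_v$. A cycle is a divisor supported on $E$. The functor $H^1$ is right exact on coherent sheaves on $\tX$. A line bundle whose degrees on all $E_v$ are large enough is base point free and has $H^1=0$, cf. \cite{La}.

\subsection{The stabilization index}
Let $D>0$ be a cycle and $\cL$ a base point free line bundle on $D$. Multiplication by a general section shows that $n\mapsto h^1(D,\cL^n)$, $n\geq 0$, is non--increasing. The Koszul sequences
$$0\to\cL^{n-1}\to\cL^n\oplus\cL^n\to\cL^{n+1}\to0$$
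of two general sections show that it is convex. So it decreases strictly up to some index $n_0(D,\cL)$ and is constant from there on. For a base point free $\cL$ on $\tX$, the sequence $h^1(\tX,\cL^n)$ has the index $n_0(\cL)=n_0(Z,\cL)$, $Z\gg0$.

The integrally closed $\m$--primary ideals are the ideals $I=H^0(\cO_{\tX}(-l))$, where $l>0$ is a cycle on some resolution and $\cO_{\tX}(-l)$ is base point free \cite{Li}. Put $q(nI)=h^1(\cO_{\tX}(-nl))$. By \cite{OWY17}, see also \cite[\S3]{O19},
\begin{equation}\label{eq:rn}
\br(I)=1+n_0(\cO_{\tX}(-l))\le1+p_g.
\end{equation}

\subsection{Duality}
The dualizing sheaf of a cycle $D$ is $\omega_D=\Omega^2_{\tX}(D)/\Omega^2_{\tX}$. Since $H^1(\Omega^2_{\tX})=0$, the space $H^0(\omega_D)$ is a subspace of
$$\Omega(X):=H^0(\tX\setminus E,\Omega^2_{\tX})/H^0(\tX,\Omega^2_{\tX}).$$
The space $\Omega(X)$ is independent of the resolution and has dimension $p_g$ \cite{La}.

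\begin{lemma}\label{lem:compare}
Let $0\le D'\le D$, let $\cL$ be base point free on $D$, and let $n\ge0$. Then
$$0\le h^1(D,\cL^n)-h^1(D',\cL^n)\le h^1(\cO_D)-h^1(\cO_{D'}).$$
\end{lemma}

\begin{proof}
The $n$-th power of a general section of $\cL$ embeds $H^0(\omega_D\otimes\cL^{-n})$ in $H^0(\omega_D)$ and preserves the pole orders along all components. So the preimage of $H^0(\omega_{D'})$ is $H^0(\omega_{D'}\otimes\cL^{-n})$. Now use Serre duality.
\end{proof}

\subsection{Reduced curves}\label{ss:reduced}
For a reduced curve $C$, the stalk $\omega_{C,P}$ consists of the meromorphic forms $\rho$ on the branches at $P$ such that the residues of $f\rho$ sum to zero for every $f\in\cO_{C,P}$. For a plane germ $F(x,y)=0$ it is generated by $dx/F_y$. See \cite[Ch. IV]{Se}.

\begin{lemma}\label{lem:negative}
Mark some vertices of a connected graph, and assume that each connected component of the rest is the graph of a rational singularity or of a smooth point. Give the marked vertices the self--intersection $-b$. For $b$ large, the graph is negative definite and every germ with this graph has the following property. Let $\tX\to W$ contract the unmarked curves, and let $C=\bigcup C_v\subset W$ be the reduced image of $E$. Then the residue along $C$ is an isomorphism $\Omega(X)\to H^0(\omega_C)$.
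\end{lemma}

\begin{proof}
The rational intersection numbers on $W$ are determined by the graph. The numbers $(K_W+C,C_v)$ and $(C,C_v)+b$ do not depend on $b$. Choose $b$ so that
\begin{equation}\label{eq:b}
(C,C_v)<0\quad\text{and}\quad(K_W+2C,C_v)<0\qquad\text{for all }v.
\end{equation}
The first inequalities give negative definiteness.

Let a nonzero holomorphic $2$--form on $W\setminus C$ have order $-m_w$ along $C_w$, and let $m_v$ be the largest of the $m_w$. If $m_v\ge2$, then
$$0\le(K_W+\textstyle\sum_wm_wC_w,C_v)\le(K_W+C,C_v)+(m_v-1)(C,C_v)<0,$$
which is absurd. Hence every such form is a section of the reflexive sheaf $\omega_W(C)$, and it has a residue in $\omega_W(C)/\omega_W=\omega_C$. The singularities of $W$ are rational, so sections of $\omega_W$ are holomorphic on $\tX$. Thus the residue is injective on $\Omega(X)$. It is onto because $p_g=h^1(\cO_W)\ge h^1(\cO_C)$.
\end{proof}

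\subsection{The Wronskian inequality}
The next lemma is due to Brownawell--Masser and Voloch \cite{BM,Vo}. We recall the proof of the version we need.

\begin{lemma}\label{lem:W}
Let $\Sigma$ be a compact Riemann surface of genus $g$, and let $\Xi\subset\Sigma$ be finite with $\chi:=2g-2+|\Xi|\ge0$. Let $u_1,\ldots,u_N$ be meromorphic functions without zeros or poles outside $\Xi$.

(1) If they are linearly independent, then $\ord_P(\sum u_v)-\min_v\ord_Pu_v\le\binom N2\chi$ for all $P\in\Xi$.

(2) If they form a minimal linearly dependent family, then $\deg(u_v/u_w)\le\binom N2\chi$ for all $v,w$.
\end{lemma}

\begin{proof}
In case (1) put $u=\sum u_v$. The Wronskian divided by $u_1\cdots u_N$ is a nonzero meromorphic $\binom N2$--differential, holomorphic off $\Xi$. At $P\in\Xi$, replace in the Wronskian a function of least order by $u$. This shows that the differential has order at least $\ord_Pu-\min_v\ord_Pu_v-\binom N2$. Therefore
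$$\sum_{P\in\Xi}\big(\ord_Pu-\min_v\ord_Pu_v\big)\le\tbinom N2\chi.$$
All terms are nonnegative, which gives (1). For (2), rescale so that $u_v$ is the sum of the other functions, and apply the displayed inequality to those. The term at $P$ is at least $\max\{0,\ord_P(u_v/u_w)\}$.
\end{proof}

\section{The possible values of $\br(I)$}\label{s:values}

\subsection{From line bundles to ideals}
The construction below blows up repeatedly along a general curve. This device was used for $p_g$--ideals in \cite{OWY16} and for prescribed $q(I)$ in \cite[Lemma 3.3.2]{NNO}. Here we twist it by a line bundle.

\begin{proposition}\label{prop:real}
Let $\cL$ be a base point free line bundle on a cycle $D>0$. There is an integrally closed $\m$--primary ideal $I$ with $q(nI)=h^1(D,\cL^n)$ for all $n\ge1$. If $n_0(D,\cL)\ge1$, then $\br(I)=1+n_0(D,\cL)$.
\end{proposition}

\begin{proof}
Lift the local equations of the zeros of a general section of $\cL$. This extends $\cL$ to a line bundle on $\tX$ with nonnegative degrees. Choose a cycle $l>0$ such that $\cH:=\cO_{\tX}(-l)\otimes\cL^{-1}$ and $\cH(-D)$ have large degree on every $E_v$. A general divisor $H$ of $\cH$ is smooth and transversal to $E$. Put $\cI=\cO_{\tX}(-H)+\cO_{\tX}(-D)$. At each of its zeros this ideal has the form $(y,x^m)$, so all its powers are integrally closed.

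Filter $\cI^n(-nl)$ by the subsheaves $\cI^{n-j}(-nl-jD)$, $0\le j\le n$. The last one is $\cL^n\otimes\cH(-D)^n$, and the successive quotients are
$$\cO_D(-(n-j)H-nl-jD)=\big(\cL^n\otimes\cH(-D)^j\big)|_D\qquad(0\le j<n).$$
All pieces with $j\ge1$ have $H^1=0$. Hence $H^1(\cI^n(-nl))=H^1(D,\cL^n)$. For $n=1$ the same filtration shows that $\cI(-l)$ is generated by global sections.

Let $\pi:\tX'\to\tX$ be a sequence of point blow ups that makes $\cI$ invertible, and write $\cI(-l)\cO_{\tX'}=\cO_{\tX'}(-l')$. This bundle is base point free, so $R^1\pi_*\cO_{\tX'}(-nl')=0$. Also $\pi_*\cO_{\tX'}(-nl')=\cI^n(-nl)$. Thus $I=H^0(\cO_{\tX'}(-l'))$ has the required cohomology. The last assertion follows from \eqref{eq:rn} and $p_g\ge h^1(\cO_D)$.
\end{proof}

Taking $D\gg0$ and $\cL=\cO_D$ shows that $1\in\cR(X,o)$. So $\cR(X,o)$ is exactly the set of all numbers $1+n_0(D,\cL)$ on all resolutions. In particular, the invariant $\br_{free}(X,o)$ of \cite[\S6]{NNO} always equals $\br(X,o)$.

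\subsection{Proof of Theorem A(1)}
We use two operations on pairs $(D,\cL)$.

(a) Blow up a point of $D$, with blow up map $\pi$ and new curve $F$, and pass to $(\pi^*D-F,\pi^*\cL)$. We have $R\pi_*\cO(F)=\cO$, hence $R\pi_*\cO_{\pi^*D-F}=\cO_D$. So none of the numbers $h^1(D,\cL^n)$ changes.

(b) Restrict $\cL$ to a cycle $D'\le D$ with $h^1(\cO_{D'})\ge h^1(\cO_D)-1$. This lowers $n_0$ by at most one. Indeed, if $n=n_0(D,\cL)\ge2$, then Lemma \ref{lem:compare} gives
$$h^1(D',\cL^{n-2})\ge h^1(D,\cL^{n-2})-1>h^1(D,\cL^n)\ge h^1(D',\cL^n).$$
For example, (b) allows us to remove a rational curve $F\le D$ with $(D-F,F)=2$, because $h^1(\cO_{\bP^1}(-2))=1$.

We claim that these operations lead from any $D$ to a disjoint union of smooth curves. The argument follows \cite[Lemma 3.2.1]{NNO}. Suppose $E_u$ has multiplicity $m\ge2$ in $D$. If no section of $\omega_D$ has a pole of order $m$ along $E_u$, pass to $D-E_u$; this leaves $h^1(\cO_D)$ unchanged. Otherwise apply (a) $m-1$ times, first at a general point of $E_u$ and then always at a general point of the newest curve. The last curve $F$ has multiplicity one, it meets the rest of the cycle with intersection number $2$, and our section has a pole along it. So removing $F$ lowers $h^1(\cO_D)$ by exactly one. After finitely many such steps $D$ is reduced. Finally, blow up its nodes one at a time and remove the new curves. This proves the claim.

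On a disjoint union of smooth curves of genus at most $g$ we have $n_0\le g$. Start from a pair with $n_0=\br(X,o)-1$. Then every integer from $g$ to $\br(X,o)-1$ occurs as $n_0$ along the way, and Proposition \ref{prop:real} finishes the proof. \qed

\subsection{Proof of Theorem A(2)}
The conditions are necessary, since $n_0(\cL^k)=\lceil n_0(\cL)/k\rceil$. Conversely, let $\cR$ satisfy them. If $\cR=\{1\}$, take a rational germ. Otherwise $2\in\cR$, as one sees by taking $k$ large.

For each $r\in\cR\setminus\{1\}$ choose a smooth double cover $C_r\to\bP^1$ of genus $r-1$, and let $\cL_r$ be the pullback of $\cO(1)$. Take a germ whose exceptional curve is a chain of the $C_r$ with very negative self--intersections. We have $h^1(C_r,\cL_r^n)=\max\{r-1-n,0\}$. So $\cR\subset\cR(X,o)$ by Proposition \ref{prop:real}.

By Lemma \ref{lem:negative}, $p_g=\sum(r-1)$. Let $\cL$ be base point free on a resolution on which the $C_r$ are disjoint. Lemma \ref{lem:compare} gives $h^1(\cL^n)=\sum_rh^1(C_r,\cL^n)$, hence $n_0(\cL)=\max_rn_0(C_r,\cL)$. A base point free bundle on $C_r$ is trivial, or nonspecial, or equal to $\cL_r^k$ for some $k\ge1$. The corresponding values of $1+n_0$ are $1$, $2$ and $1+\lceil(r-1)/k\rceil$. All of them lie in $\cR$. \qed

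\section{Singularities attached to singular curves}\label{s:curves}

\subsection{The graph of a curve}
From now on a \emph{curve} is a connected reduced projective curve with rational components, each of whose singular points is either planar or an \emph{$e$--cusp}. The latter means a point with local ring $\C+x^e\C\{x\}$, $e\ge3$. At an $e$--cusp, $\omega_C$ consists of the forms with no residue and with a pole of order at most $e$. The \emph{type} of a curve records the incidences of components and branches, the embedded topological types of the planar points, and the numbers $e$.

Let $G_e$ be the star--shaped graph of rational curves with central vertex $-2$ and three legs. Two legs are strings of $e-1$ vertices $-2$, and the third is a single vertex $-e$.

\begin{lemma}\label{lem:Ge}
The graph $G_e$ is rational. On any germ with this graph, take a disc that is transversal to the central curve and misses the legs. Its image is an $e$--cusp.
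\end{lemma}

\begin{proof}
Put $\delta(k)=2k-2\lceil k(e-1)/e\rceil-\lceil k/e\rceil=2\lfloor k/e\rfloor-\lceil k/e\rceil$. The graph is negative definite because $\delta(k)/k\to1/e>0$. Since $\delta(k)\ge-1$ for $k\ge0$, it is rational by Pinkham's formula $p_g=\sum_{k\ge0}h^1(\cO_{\bP^1}(\delta(k)))$ for weighted homogeneous germs \cite{Pi}.

An anti--nef cycle with central coefficient $k>0$ exists exactly when $\delta(k)\ge0$, that is, when $k\ge e$. So every function in the maximal ideal has order at least $e$ on the disc. On a rational germ, $\cO(-l)$ is base point free for every anti--nef $l$ \cite{Li}. So every order $k\ge e$ occurs.
\end{proof}

To a type we attach a graph $\Gamma$ as follows. Take one marked vertex of genus zero for each component. For each planar point take its embedded resolution graph, and join it to the marked vertices according to its branches. For each $e$--cusp take $G_e$, and join its central vertex to the vertex of the component. Finally choose $b$ as in \eqref{eq:b}.

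For every germ with graph $\Gamma$, the curve $C\subset W$ of Lemma \ref{lem:negative} has the given type. Conversely, \emph{every curve of this type arises in this way}. To see this, embed each singular point in $\C^2$ or in a germ with graph $G_e$, and resolve. Near each branch choose coordinates $(x,y)$ in which the exceptional curve is $x=0$, the strict transform is $y=0$, and $x$ restricts to a given coordinate of the normalization. Along these charts, glue in neighbourhoods of the zero sections of $\cO_{\bP^1}(-b)$. The resulting configuration can be contracted by \cite{Gr}.

\begin{proposition}\label{prop:curve}
Let $(X,o)$ have graph $\Gamma$, let $C$ be its curve, and let $n\ge1$.

(1) If there is a finite morphism $t:C\to\bP^1$ with $H^0(\omega_C\otimes t^*\cO(-n))\ne0$, then $\br(X,o)\ge n+2$.

(2) Assume $\br(X,o)\ge n+2$, where $n$ is at least the number of components of $C$ and at least the multiplicity of each of its points. Then there are a meromorphic function $t$ and a meromorphic form $\rho$ on the normalization of $C$ such that
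\begin{itemize}
\item $\rho,t\rho,\ldots,t^n\rho\in H^0(\omega_C)$;
\item at each singular point $P$, the function $t$ is finite on all branches and $\cO_{C,P}[t]\,\rho\subset\omega_{C,P}$;
\item on some component, $t$ is nonconstant and $\rho\ne0$.
\end{itemize}
\end{proposition}

We call a component as in the last item \emph{active}.

\begin{proof}
(1) Let $\pi:\tX'\to W$ be a resolution on which the ideal sheaf $\cI_C$ generates an invertible sheaf $\cO(-D)$. Then $\pi_*\cO(-D)=\cI_C$. Moreover $R^1\pi_*\cO(-D)=0$, since this sheaf is $\pi$--generated and $W$ has rational singularities. Hence $R\pi_*\cO_D=\cO_C$. For the pullback $\cL$ of $t^*\cO(1)$ to $D$ we get $h^1(D,\cL^j)=h^1(C,t^*\cO(j))$. This is nonzero for $j=n$ and zero for $j\gg0$. So $n_0(D,\cL)>n$, and Proposition \ref{prop:real} applies.

(2) On some resolution dominating $\tX$ there is a base point free $\cL$ with $h^1(Z,\cL^n)>h^1(Z,\cL^{n+1})$ for $Z\gg0$. Let $Z_0$ be the part of $Z$ supported on the curves where $\cL$ has degree zero. As $\cL$ is trivial on $Z_0$,
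$$h^1(Z,\cL^n)>h^1(Z_0,\cL^{n+1})=h^1(Z_0,\cL^n).$$
By duality, some $\eta\in H^0(\omega_Z\otimes\cL^{-n})$ has a pole along a curve $E_u$ on which $\cL$ has positive degree.

Let $s_0,s_1$ be general sections of $\cL$, and put $t=s_1/s_0$. Then $t$ is finite on all branches at the singular points of $C$, and it is nonconstant on $E_u$. So the $n+1$ classes $s_0^{n-i}s_1^i\eta\in\Omega(X)$ are linearly independent. Their residues along $C$ have the form $t^i\rho$, and they are linearly independent by Lemma \ref{lem:negative}. If no component were active, they would lie in the span of the restrictions of $\rho$ to the components. That span has dimension at most $n$, a contradiction.

Finally, let $P$ have multiplicity $\mu$. The normalization of $\cO_{C,P}$ is free of rank $\mu$ over a subring $\C\{z\}\subset\cO_{C,P}$. By the Cayley--Hamilton theorem, $1,t,\ldots,t^{\mu-1}$ generate $\cO_{C,P}[t]$ as an $\cO_{C,P}$--module.
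\end{proof}

\subsection{Planar points with a prescribed differential}
A point \emph{of type $T(N,m)$} is a planar point with $N$ smooth branches, any two of which have intersection multiplicity $m$. For coprime $d<M$, a point \emph{of type $(d,M)$} is a planar point topologically equivalent to $y^d=z^M$.

\begin{lemma}\label{lem:build}
(1) Let $\psi_1,\ldots,\psi_N\in\C\{x\}$ be units with $\sum\psi_v=0$ and $\psi_1(0)/\psi_2(0)\notin\R$. There is a point of type $T(N,m)$, with branches $y=y_v(x)$, whose dualizing module is generated by $(x^{-(N-1)m}\psi_v\,dx)_v$.

(2) Let $2\le d<M$ be coprime. Let $\eta$ be a germ of a meromorphic form in $s$ with a pole of order $(d-1)(M-1)$, whose trace under $z=s^d$ is zero. There is $y\in\C\{s\}$ of order $M$ such that $\eta$ generates the dualizing module of $\C\{z,y\}\subset\C\{s\}$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\C^N$ be the hyperplane $\sum u_v=0$. For $u\in\Lambda$ with distinct entries put $G(T)=\prod(T-u_v)$. Let $\res(u)=(1/G'(u_v))_v\in\Lambda$ be the vector of residues of $dT/G$.

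The map $\res$ is locally biholomorphic. Indeed, a tangent vector is a polynomial $\dot G$ of degree at most $N-2$. If it lies in the kernel of the differential, then $\dot G\,dT/G^2$ has no residues. Its primitive vanishing at $\infty$ has at most $N$ poles, all simple, and a zero of order at least $N+1$. Hence $\dot G=0$.

(1) By \cite[Th\'eor\`eme 1.2]{GT}, nonzero numbers with sum zero that do not all lie on one real line are the residues of a form on $\bP^1$ with only simple poles and a single zero. In a suitable coordinate such a form is $dT/G$. So $(\psi_v(0))_v$ is a value of $\res$, and we can solve $\res(u(x))=(\psi_v(x))_v$ holomorphically. Put $y_v=x^mu_v(x)$. The generator $dx/\prod_{w\ne v}(y_v-y_w)$ is the required form.

(2) Let $\zeta=e^{2\pi i/d}$ and $\eta=\psi(s)\,dz$. Then $\psi$ has order $-M(d-1)$. The vector
$$c(s)=\big(s^{M(d-1)}\psi(\zeta^js)\big)_{j\in\mathbb Z/d}$$
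lies in $\Lambda\subset\C^d$, and $c(0)$ is a nonzero multiple of $(\zeta^{jM})_j$. So $c(0)=\res((\gamma\zeta^{jM})_j)$ for some $\gamma\ne0$. Let $u(s)$ be the unique solution of $\res(u(s))=c(s)$ with this initial value. The vector $(\zeta^Mu_{j-1}(\zeta s))_j$ solves the same problem, so it equals $u(s)$. Hence $y=s^Mu_0(s)$ satisfies $y(\zeta^js)=s^Mu_j(s)$. For the equation $F(z,Y)=\prod_j(Y-y(\zeta^js))$ of the branch we obtain $dz/F_Y=\eta$.
\end{proof}

In the other direction, a point of type $T(N,m)$ imposes an approximate linear relation.

\begin{lemma}\label{lem:cluster}
Let $P$ be of type $T(N,m)$, let $t$ be holomorphic on its branches, and let $\rho,t\rho\in\omega_{C,P}$. Assume that on the first branch $\rho$ has a pole of order at least $(N-1)m-k$, and $t-t(P)$ has order $e$, where $e+k<m$. Then the pole order, the value $t(P)$ and the order $e$ are the same on all branches. Moreover, on each branch there is a coordinate $\sigma$ with $t-t(P)=\sigma^e$, such that the forms $\rho_v$, written in $\sigma$, satisfy
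$$\ord_\sigma\sum_v\rho_v\ \ge\ -(N-1)m+(m-k-e).$$
\end{lemma}

\begin{proof}
Write the branches as $y=y_v(s)$. The generator $\theta$ of $\omega_{C,P}$ has pole order $(N-1)m$ on each of them. We have $\rho=G\theta$ and $t\rho=G'\theta$ with $G,G'\in\C\{s,y\}$. The restrictions of $G$ to the branches are congruent modulo $s^m$, and so are those of $G'$. The order of $G$ on the first branch is at most $k$. So it is the same on all branches, and $t_v\equiv t_1\pmod{s^{m-k}}$. This gives the first assertion.

We can now choose the roots $\sigma_v(s)=(t_v-t(P))^{1/e}$ so that their inverse functions satisfy $s_v(\sigma)/s_1(\sigma)\equiv1\pmod{\sigma^{m-k-e}}$. As a form in $s$, the sum $\sum\rho_v$ is holomorphic, because $\C\{s\}\subset\cO_{C,P}$. Substituting $s_v(\sigma)$ instead of $s_1(\sigma)$ in $\rho_v$ changes it by a form of order at least $-(N-1)m+(m-k-e)$.
\end{proof}

\section{Polynomial systems as linear relations}\label{s:equations}

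Fix a system as in Theorem B. For a field $\K\supset\C$, let $V(\K)$ be its set of solutions in $\K$.

\subsection{Configurations on a line}
Consider a list of triples $(p_i,q_i,r_i)$ of monomials in symbols $Y_1,\ldots,Y_J$. Given distinct points $y_1,\ldots,y_J\in\bP^1(\K)$, substitute for $Y_j$ a binary linear form vanishing at $y_j$. We call the configuration \emph{admissible} if every triple becomes linearly dependent.

\begin{lemma}\label{lem:staudt}
One can construct such a list, and a tuple $\Phi$ of sums of cross ratios of $y_1,\ldots,y_{J-2}$, with the following properties.

(1) The members of each triple are pairwise coprime and have the same degree, $1$ or $2$. Every $p_i$ is coprime to every $r_{i'}$. The triples of degree one are $(Y_{J-1},Y_j,Y_J)$, $1\le j\le J-2$, and they come first in the list.

(2) $\Phi$ maps admissible configurations over $\K$ into $V(\K)$. For $\K=\C$ it maps them onto $V$.
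\end{lemma}

\begin{proof}
Using more unknowns, write the system as equations of the forms $X=1$, $X+X'=X''$ and $XX'=X''$, in such a way that each unknown occurs. Then replace each product by equations of these forms expressing $(X+T)X'=X''+TX'$, with a new unknown $T$. After this, every point of $V$ lifts to a solution in which the first factor of each product is nonzero.

Three points of the configuration are named $0,1,\infty$, and they fix an affine coordinate. For each occurrence of an unknown take two new points, whose sum will be its value. Require that pairs belonging to the same unknown have equal sums. The map $\Phi$ records these sums for the original unknowns. Let $(u,u'),(v,v'),(w,w')$ be the pairs in an equation. For the three kinds of equations require, respectively,
\begin{gather*}
u+u'=0+1;\qquad\qquad u+v=w+0,\quad u'+v'=w'+0;\\
uv=z_1\cdot1,\ \ u'v'=z_2\cdot1,\ \ uv'=z_3\cdot1,\ \ u'v=z_4\cdot1,\ \ z_1+z_2=w+0,\ \ z_3+z_4=w'+0,
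\end{gather*}
where $z_1,\ldots,z_4$ are new points. These conditions imply the equations. Conversely, take a solution with nonzero first factors. The points attached to one equation are pairwise different nonconstant polynomials in its own free parameters $u,v$. So general parameters make all points distinct.

Each condition has the form $a+a'=c+c'$ or $aa'=cc'$, with four different points. It says that three binary quadrics $q,q',q''$ are linearly dependent. Their zeros are $\{a,a'\}$, $\{c,c'\}$, and $\{\infty,\infty\}$ or $\{0,\infty\}$ respectively. For each condition add four new points, the zeros of quadrics $p$ and $r$, and list the triples $(p,q,r)$, $(p,q',r)$, $(p,q'',r)$. Their dependence implies the condition. Conversely, if the condition holds, take for $p$ and $r$ general members of the base point free pencil $\langle q,q'\rangle$.

Finally add two more points $y_{J-1},y_J$ and the triples of degree one. These impose no condition.
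\end{proof}

\subsection{A single relation}
We now merge all triples into one linear relation with no vanishing proper subsum. Let the list have $N-2$ triples, so $N\ge3$. Put
$$A_i=r_1\cdots r_i\,p_{i+1}\cdots p_{N-2},\qquad B_i=r_1\cdots r_{i-1}\,q_i\,p_{i+1}\cdots p_{N-2}.$$
Denote the monomials $A_0,B_1,\ldots,B_{N-2},A_{N-2}$ by $\Pi_v=\prod_jY_j^{\epsilon_{vj}}$, $1\le v\le N$. They have a common degree $\Delta$. Given integers $k\ge0$ and $\ell>7k$, define
\begin{equation}\label{eq:s}
\beta=N^3(k+J\ell),\qquad\mu=\beta+\Delta+k+1,\qquad s_{vj}=j\mu-\epsilon_{vj}.
\end{equation}
Then $s_{vj}\ge k+2$, and $S:=\sum_js_{vj}$ does not depend on $v$.

\begin{proposition}\label{prop:core}
(1) Every point of $V$ equals $\Phi(y)$ for an admissible configuration with all $y_j\in\C^*$, for which there is a relation
$$\sum_{v=1}^Nc_v\prod_j(1-T/y_j)^{-s_{vj}}=0,\qquad c_v\in\C^*,\quad c_1/c_2\notin\R.$$

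(2) For $v$ in a subset $U\subset\{1,\ldots,N\}$, let $u_v=h_v\prod_jQ_{vj}^{-s_{vj}}$. Here $h_v\in\C[x]$ is nonzero of degree at most $k$, the $Q_{vj}$ are monic of degree $\ell$, and $\prod_jQ_{vj}$ has only simple roots. If the $u_v$ are linearly dependent, then $V\neq\emptyset$, the set $U$ is all of $\{1,\ldots,N\}$, and $Q_j:=Q_{vj}$ does not depend on $v$. If moreover $k=0$ and $x_j$ is a root of $Q_j$, then the points $y_j=(Q_{J-1}/Q_J)(x_j)$ form an admissible configuration.
\end{proposition}

\begin{proof}
(1) Take an admissible configuration over the given point, move it into $\C^*$, and put $Y_j=1-T/y_j$. Each triple satisfies a relation with three nonzero coefficients. Scale these relations successively to the form $\gamma_{i-1}p_i+c_{i+1}q_i=\gamma_ir_i$. Then $\gamma_{i-1}A_{i-1}+c_{i+1}B_i=\gamma_iA_i$. Summing gives $\sum c_v\Pi_v=0$, where $c_1=\gamma_0$ and $c_N=-\gamma_{N-2}$. Divide this by $\prod Y_j^{j\mu}$. The first triple gives $c_1/c_2=-Y_1(y_J)/Y_{J-1}(y_J)$. This is not real for a suitable choice of the free point $y_J$.

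(2) We may assume that the family is minimally dependent. By Lemma \ref{lem:W}(2) on $\bP^1$, we have $\deg(u_v/u_w)\le\beta$ for $v,w\in U$. At a root of $Q_{vj}$, the number $-\ord u_v$ lies in $[j\mu-\Delta-k,\,j\mu]$. At the other points of $\C$ it lies in $[-k,0]$. These intervals are more than $\beta$ apart. Hence $Q_{vj}=Q_j$ is independent of $v\in U$.

Substitute $Y_j=Q_j$. After rescaling the $h_v$, and putting $h_v=0$ for $v\notin U$, we have $\sum h_v\Pi_v=0$. The partial sum $h_1A_0+h_2B_1+\cdots+h_{i+1}B_i$ is divisible by $p_{i+1}\cdots p_{N-2}$. It is also divisible by $r_1\cdots r_i$, since all remaining terms are. These two products are coprime, so the partial sum equals $\gamma_iA_i$ with $\deg\gamma_i\le k$. Consequently
\begin{equation}\label{eq:three}
\gamma_{i-1}p_i+h_{i+1}q_i=\gamma_ir_i,\qquad\gamma_0=h_1,\quad\gamma_{N-2}=-h_N.
\end{equation}
The polynomials $p_i,q_i,r_i$ are pairwise coprime of degree greater than $k$. So the three coefficients in each relation are either all zero or all nonzero. Consecutive relations share a coefficient. Hence all coefficients are nonzero, and $U=\{1,\ldots,N\}$.

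Let $\K=\C(x)$. The triples of degree one give $Q_j=\lambda_j(Q_{J-1},Q_J)$ for all $j$, where $\lambda_j=(a_jT_0+a_j'T_1)/a_j''$ and $a_j,a_j',a_j''\in\C[x]$ have degree at most $k$. If two of the $\lambda_j$ were proportional over $\K$, the ratio of the corresponding $Q_j$ would have degree at most $2k<\ell$. So the zeros of the $\lambda_j$ in $\bP^1(\K)$ are distinct.

For a triple of degree two, substitute $Y_j=\lambda_j$ in $\gamma_{i-1}p_i+h_{i+1}q_i-\gamma_ir_i$ and clear the six denominators. We get a binary quadratic form whose coefficients are polynomials of degree at most $7k<\ell$. By \eqref{eq:three} it vanishes at the coprime pair $(Q_{J-1},Q_J)$. So its outer coefficients are divisible by $Q_J$ and $Q_{J-1}$ respectively, and the form is zero.

Thus the zeros of the $\lambda_j$ are admissible over $\K$. Hence $V(\K)\ne\emptyset$, and $V\neq\emptyset$ by the Nullstellensatz. If $k=0$, then $\lambda_j$ has constant coefficients and vanishes at $(Q_{J-1}(x_j):Q_J(x_j))$.
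\end{proof}

\section{The optimal bound for rational homology spheres}\label{s:tree}

In this section we prove Theorem B.

\subsection{The graph}
Take the numbers \eqref{eq:s} for $k=0$ and $\ell=2$. Let $d>2JS$ be a power of $2$, and put
$$m=6N^3d^{N+1},\qquad\nu=(N-1)m-1,\qquad\kappa=\nu+2S.$$
Both $\nu$ and $\kappa$ are odd. So we can choose $M>6d^N\nu+1$, prime to $d!$, with $M\equiv\kappa\pmod d$. Define the integer $n$ by
\begin{equation}\label{eq:n}
nd=(d-1)(M-1)+\kappa-1.
\end{equation}
Then
\begin{equation}\label{eq:large}
n>3d^N\nu\qquad\text{and}\qquad M-1-n=(M-\kappa)/d>2J.
\end{equation}

Consider curves $C=C_1\cup\cdots\cup C_N$ of the following type.
\begin{itemize}
\item The components meet only at one point $P$, of type $T(N,m)$.
\item Each $C_v$ has one point $\infty_v$ of type $(d,M)$.
\item For each $j$, the component $C_v$ has two $(s_{vj}+1)$--cusps.
\end{itemize}
There are no other singular points. The graph $\Gamma$ of this type is a tree of rational curves, so its link is a rational homology sphere. Put $R=n+2$. The distinguished vertex is that of $C_1$. By Lemma \ref{lem:negative}, $p_g$ is the arithmetic genus of $C$, which depends only on the type. This proves part (3).

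\subsection{Construction of extremal germs}\label{ss:construct}
Given a point of $V$, take $y_j$ and $c_v$ from Proposition \ref{prop:core}(1). On $N$ copies of $\bP^1$ with coordinate $x$, define
$$t(x)=\int_0^x\xi^{\,d-1-2JS}\prod_j(1-\xi^2/y_j)^S\,d\xi,\qquad f_v=c_v\,x^{-\nu}\prod_j(1-x^2/y_j)^{-s_{vj}},\qquad\rho_v=df_v.$$
Here $t$ is an even polynomial of degree $d$, each $f_v$ is odd, and $\sum f_v=0$. We create the singular points as follows.

At $x=\pm\sqrt{y_j}$ on the $v$-th copy, impose $(s_{vj}+1)$--cusps. Their local rings contain $t$, since $S\ge s_{vj}$. The form $\rho_v$ has a pole of order $s_{vj}+1$ there and no residue, so it lies in the dualizing module.

At $x=0$, the forms $\rho_v$ have pole order $\nu+1=(N-1)m$, leading coefficients $-\nu c_v$ and sum zero. Join the copies by Lemma \ref{lem:build}(1). The local ring contains $x$, hence also $t$.

At $x=\infty$, the form $t^n\rho_v$ has pole order $nd-\kappa+1=(d-1)(M-1)$. Its trace under $z=1/t$ vanishes, since $x\mapsto-x$ fixes $t$ and changes the sign of the form. Apply Lemma \ref{lem:build}(2).

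We obtain a curve $C$ of the given type, a finite morphism $t:C\to\bP^1$, and a nonzero section of $\omega_C\otimes t^*\cO(-n)$. By Proposition \ref{prop:curve}(1), a germ with this curve has $\br(X,o)\ge R$.

A variant works even if $V$ is empty. Take any distinct $y_j\in\C^*$, and any $c_v\in\C^*$ with sum zero and $c_1/c_2\notin\R$. Keep the formula for $t$, and use $f_v=c_vx^{-\nu}(1+x^{d-2S})$. Now $t^{n-1}df_v$ has pole order $(d-1)(M-1)$ at $\infty$, and the same construction gives $\br(\Gamma)\ge R-1$.

\subsection{The structure of an extremal germ}\label{ss:rigid}
Let $(X,o)$ be any germ with graph $\Gamma$ and $\br(X,o)\ge n'+2$, where $n'\ge n$. Let $C$ be its curve, and take $t,\rho$ from Proposition \ref{prop:curve}(2), applied with $n'$.

\medskip\noindent\emph{Step 1: an active component.}
Let $C_v$ be active. Let $\delta$ be the degree of $t$ on $C_v$. Put $a_v=t(\infty_v)$, let $e$ be the order of $t-a_v$ at $\infty_v$, and put $e'=\min\{e,d\}$.

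The value semigroup of $\cO_{C,\infty_v}[t]$ contains the coprime numbers $e'$ and $M$, hence every integer $\ge(e'-1)(M-1)$. Since $f\rho_v$ has no residue for any $f$ in this ring, $\rho_v$ has pole order at most $(e'-1)(M-1)$ at $\infty_v$. Its other poles have total order at most $\nu+1+2S+2J$. It has at least $n'\delta$ zeros at the poles of $t$. Using \eqref{eq:n}, we get
$$ne'\le n'\delta\le(e'-1)(M-1)+\kappa+2J-1=nd-(d-e')(M-1)+2J.$$
Thus $(d-e')(M-1-n)\le2J$, and $e'=d$ by \eqref{eq:large}. Then $n\delta\le nd+2J$, so $\delta=e=d$.

The form $(t-a_v)^{n'}\rho$ is a section of $\omega_C$. On $C_v$ it has no residue at the unibranch points, hence none at $P$ either. So on $C_v$ it equals $df_v$ for a nonzero rational function $f_v$. We can take $f_v$ to vanish at $\infty_v$, to order at least
$$n'd-(d-1)(M-1)+1=\kappa+(n'-n)d.$$
On the other hand, the poles of $f_v$ have total order at most $\nu+2S=\kappa$. Hence $n'=n$, which proves $\br(\Gamma)\le R$. Moreover, all these bounds on zeros and poles are attained. Choose a coordinate $x_v$ with $x_v(P)=0$ and $x_v(\infty_v)=\infty$. Then
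\begin{equation}\label{eq:f}
(t-a_v)^n\rho_v=df_v,\qquad f_v=c_v\,x_v^{-\nu}\prod_jQ_{vj}(x_v)^{-s_{vj}},\qquad c_v\ne0,
\end{equation}
where $Q_{vj}$ is the monic quadratic polynomial vanishing at the two cusps with index $j$.

\medskip\noindent\emph{Step 2: all components are active.}
On $C_v$ the fiber $t^{-1}(a_v)$ is the single point $\infty_v$. So $\rho_v$ has pole order exactly $(N-1)m$ at $P$. Also $t-t(P)$ has order at most $d<m$ there. By Lemma \ref{lem:cluster} with $k=0$, every component is active. Hence \eqref{eq:f} holds for all $v$. Write
$$u_v:=\rho_v/dt=(t-a_v)^{-n}\,x_v^{-\nu}\,\psi_v,\qquad\psi_v=x_v^\nu\,df_v/dt.$$
The functions $x_v^\nu\,df_v/dx_v$ and $dt/dx_v$ have degree at most $2d$. So $\psi_v$ has degree at most $4d$ on $C_v$.

Use the coordinate $\sigma$ of Lemma \ref{lem:cluster} to view all $x_v$ and $u_v$ as germs in one variable. By that lemma the $u_v$ have the same order, and
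\begin{equation}\label{eq:approx}
\ord_\sigma\sum_vu_v\ \ge\ \ord_\sigma u_1+m-d.
\end{equation}

\medskip\noindent\emph{Step 3: an exact relation.}
The germs $x_v$ generate a field of degree at most $d^N$ over $\C(t)$. Let $\Sigma$ be its Riemann surface. Since $\ord_\sigma x_1=1$, the valuation $\ord_\sigma$ is the order at a point of $\Sigma$.

Let $\Xi_0\subset\bP^1$ consist of $\infty$, $t(P)$, the critical values of $t$ on all components, and the values of $t$ at the zeros and poles of all $\psi_v$. Then $|\Xi_0|\le2+10Nd$. Put $\Xi=t^{-1}(\Xi_0)\subset\Sigma$. The $u_v$ have no zeros or poles outside $\Xi$, and $t$ is unramified there. So in Lemma \ref{lem:W} we have $\chi\le10Nd^{N+1}$, and
$$\tbinom N2\chi\le5N^3d^{N+1}<m-d.$$
By \eqref{eq:approx} and Lemma \ref{lem:W}(1), the $u_v$ are linearly dependent. Let $U$ index a minimal dependent subfamily.

\medskip\noindent\emph{Step 4: a common coordinate.}
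On $\Sigma$ we have $\deg x_v\le d^N$ and $\deg\psi_v\le4d^N$. Let $v,w\in U$. By Lemma \ref{lem:W}(2), the function
$$\Big(\frac{t-a_w}{t-a_v}\Big)^n\Big(\frac{x_w}{x_v}\Big)^\nu=\frac{u_v}{u_w}\cdot\frac{\psi_w}{\psi_v}$$
has degree at most $5N^3d^{N+1}+8d^N<\nu$. If $a_v\ne a_w$, the first factor on the left has degree at least $n$. This gives $n<\nu+2d^N\nu$, contrary to \eqref{eq:large}. So $a_v=a_w$. Then $(x_w/x_v)^\nu$ has degree less than $\nu$, so $x_w/x_v$ is constant.

After rescaling, all $x_v$ with $v\in U$ are the same function $x$. The forms $df_v$, $v\in U$, are linearly dependent. So are the functions $f_v$, since they vanish at $x=\infty$. Proposition \ref{prop:core}(2) now applies to the functions $x^\nu f_v$. It shows that $V\ne\emptyset$. Together with \ref{ss:construct}, this proves part (1) of Theorem B.

\subsection{The map $\Psi$}
The cusps of $C_1$ are the points where the corresponding exceptional curve meets the central curves of the subgraphs $G_e$. Let $Q_j=Q_{1j}$, let $\xi_j$ be one of the two cusps with index $j$, and define
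$$\Psi=\Phi(y),\qquad y_j=(Q_{J-1}/Q_J)(\xi_j).$$
The function $Q_{J-1}/Q_J$ is determined up to a constant by its divisor. So $\Psi$ does not depend on the coordinate, and it is a tuple of rational functions over $\Q$ in the cross ratios of the cusps.

Suppose $\br(X,o)=R$. By \ref{ss:rigid} and Proposition \ref{prop:core}(2), the configuration $y$ is admissible. So $\Psi$ is defined and takes a value in $V$. For the germs of \ref{ss:construct} we have $Q_j=x^2-y_j$, and the formula above returns a M\"obius image of the configuration we started from. Hence every point of $V$ is attained. This proves part (2). \qed

\section{Graphs with cycles}\label{s:cycles}

In this section we prove Theorem C.

\subsection{The graph}
Take the numbers \eqref{eq:s} for the given $k$ and $\ell=7k+1$. Put
$$m=N\ell S+k+2,\qquad n=(N-1)m+\ell S-2,\qquad R=n+2.$$
Consider curves with $2N$ smooth components $C_v,C_v'$ and the following singular points.
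\begin{itemize}
\item The $C_v$ pass through a point $P$, and the $C_v'$ through a point $P'$, both of type $T(N,m)$.
\item For all $v$ and $j$, the components $C_v$ and $C_v'$ meet at $\ell$ points of type $T(2,s_{vj})$.
\end{itemize}
Let $\Gamma$ be the graph of this type. The numbers $N,J,S,m$ are polynomially bounded in $k$ and the length of the system, and $b$ is found from \eqref{eq:b} by linear algebra. So the construction takes polynomial time.

\subsection{Construction of extremal germs}
Assume $V\ne\emptyset$, and take $y_j,c_v$ from Proposition \ref{prop:core}(1). On $2N$ copies of $\bP^1$ put $t=x$ and
$$\rho_v=-\rho_v'=c_v\,x^{-(N-1)m}\prod_j(1-x^\ell/y_j)^{-s_{vj}}\,dx.$$
Create $P$ and $P'$ at $x=0$ by Lemma \ref{lem:build}(1). At each root $\xi$ of $x^\ell=y_j$, join $C_v$ and $C_v'$ by the ring of pairs of germs that are congruent modulo $(x-\xi)^{s_{vj}}$. This is a point of type $T(2,s_{vj})$, and $(\rho_v,\rho_v')$ lies in its dualizing module. All the forms vanish to order $n$ at $x=\infty$. So $\br(\Gamma)\ge R$ by Proposition \ref{prop:curve}(1).

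\subsection{Nearly extremal germs}
Assume that a germ with graph $\Gamma$ has $\br(X,o)\ge n'+2$, where $n'\ge n-k$. We show that $n'\le n$ and $V\ne\emptyset$.

Take $t,\rho$ from Proposition \ref{prop:curve}(2), applied with $n'$. By symmetry we may assume that some $C_v$ is active. Let $\delta$ be the degree of $t$ on it. The poles of $\rho_v$ have total order at most $(N-1)m+\ell S=n+2$, and $\rho_v$ has at least $n'\delta$ zeros. Since $n>2k$, it follows that $\delta=1$ and $n'\le n$. It also follows that the pole order at $P$ is at least $(N-1)m-k$.

By Lemma \ref{lem:cluster} with $e=1$, all of $C_1,\ldots,C_N$ are active. So $x=t-t(P)$ is a coordinate on each of them. Since $\rho_v$ vanishes to order at least $n-k$ at $x=\infty$, we have
$$\rho_v=x^{-(N-1)m}u_v\,dx,\qquad u_v=h_v\prod_jQ_{vj}^{-s_{vj}},\qquad h_v\ne0,\quad\deg h_v\le k.$$
Here $Q_{vj}$ is the monic polynomial vanishing at the $\ell$ points of $C_v\cap C_v'$ with index $j$.

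By the same lemma, $\sum u_v$ vanishes at $x=0$ to order at least $m-k-1>N\ell S$. But this rational function has degree at most $N\ell S$. So $\sum u_v=0$, and Proposition \ref{prop:core}(2) gives $V\ne\emptyset$.

This proves the two displayed assertions of Theorem C. The last assertion follows because Boolean satisfiability can be written as a polynomial system, using the equations $X^2=X$. \qed

\end{document}
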